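# Dynamic Integration of Time- and State-domain Volatility Estimators without the Markov Property

Claude

*Autonomous unpublished manuscript*

## Summary

The current volatility of a process can be estimated from its latest increments or from its earlier visits to the current level. Fan, Fan and Jiang showed that, for a stationary and mixing diffusion, the two estimators are asymptotically independent and normal, so that a weighted average has smaller variance than either. We prove this for general continuous Itô processes, with no Markov property, stationarity, mixing or transition density. The horizon may be fixed, shrinking or polynomially growing. Joint normality and independence need only a continuous volatility, and normality of the integrated estimator holds under Hölder continuity in probability of any positive order. Counterexamples show that neither regularity condition can be omitted. As an application, we find the minimax rate for the current volatility when the volatility function changes over time. The rate has three regimes and is attained by localising in both domains at once.

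*Some key words:* Asymptotic independence; Itô process; Minimax rate; State-domain; Time-domain; Volatility.

## 1. Introduction

A record of an interest rate or a price offers two ways to estimate its present volatility. One can average the squared increments of the last few periods. One can also average the squared increments from earlier occasions when the process stood near its present level. Fan, Fan & Jiang (2007) proposed combining these time- and state-domain estimators through
$$
\hat\sigma_I^2=\hat w\,\hat\sigma_{ES}^2+(1-\hat w)\,\hat\sigma_S^2 . \tag{1}
$$
Their main result, Theorem 3 of the arXiv version, states that the two estimators are asymptotically independent and that (1) is asymptotically normal. It assumes a stationary time-homogeneous diffusion with bounded transition densities and Rosenblatt's $G_2$ condition.

Fan, Fan & Lv (2007) extended the theorem to volatility matrices driven by a stationary Markov factor. For the state-domain estimator alone, stationarity is known to be unnecessary (Florens-Zmirou, 1993; Jacod, 2000; Bandi & Phillips, 2003; Aït-Sahalia & Park, 2016). Those results concern time-homogeneous diffusions at a level fixed in advance, whereas (1) uses the last observed level. Moreover, (1) is applied to data with latent or time-dependent volatility, for which these models do not hold.

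We therefore consider
$$
dr_t=\mu_t\,dt+\sigma_t\,dW_t,\qquad 0\le t\le T, \tag{2}
$$
where $\mu$ and $\sigma$ are progressively measurable for a filtration $(\mathcal F_t)$ in which $W$ is a Brownian motion. We observe $r_i=r_{t_i}$ at $t_i=i\Delta$, $i=0,\dots,N$, with $T=N\Delta$, and estimate $\sigma_T^2$. The process and the horizon may depend on $N$. Write
$$
Y_i=\Delta^{-1/2}(r_{i+1}-r_i),\qquad \bar\sigma_i^2=\Delta^{-1}\int_{t_i}^{t_{i+1}}\sigma_s^2\,ds .
$$

The difficulty is that the state-domain weights depend on $r_T$, so the estimation error is not a martingale. Under (2) the law of $r_T$ can be singular even when $\sigma$ is continuous (Fabes & Kenig, 1981). The volatility may also react to past estimation errors and steer $r_T$ towards levels where they are large.

We show that such steering has no asymptotic effect. As a function of the level, the error has a nearly normal empirical distribution on most short intervals. The exceptional intervals are sparse at every scale, and a nondegenerate process cannot aim at so sparse a set. The last small move of the process then selects a nearly uniform point of a typical interval. This gives both normality and independence.

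Section 2 treats the two estimators and Section 3 their integration. Section 4 studies a volatility function that changes over time. Conditions and proofs are in the Appendix.

## 2. Volatility estimators

### 2.1. Time-domain estimator

For a window $n$ and $0<\lambda\le1$, the exponential smoother is
$$
\hat\sigma_{ES}^2=\sum_{i=N-n}^{N-1}\pi_i^{ES}Y_i^2,\qquad \pi_i^{ES}=\lambda^{N-1-i}\Big/\sum_{k=0}^{n-1}\lambda^k .
$$
Its bias, variance and standardised error are
$$
B_{ES}=\sum\pi_i^{ES}\bar\sigma_i^2-\sigma_T^2,\qquad s_{ES}^2=2\sigma_T^4\sum(\pi_i^{ES})^2,\qquad U=\frac{\hat\sigma_{ES}^2-\sigma_T^2-B_{ES}}{s_{ES}} .
$$
The following result is essentially known (Foster & Nelson, 1996; Jacod & Protter, 2012, Chapter 13).

**Theorem 1.** *Under Conditions (A1)–(A3), $U\to\mathcal N(0,1)$ in distribution.*

### 2.2. State-domain estimator

Let $K$ be a Lipschitz probability density supported on $[-1,1]$, let $h$ be a bandwidth, and let $n'$ be $0$ or $n$. Fit a polynomial of degree $q\ge0$ in $r_i-r_T$ to the values $Y_i^2$, $i<N-n'$, by least squares with weights $K\{(r_i-r_T)/h\}$. The intercept is $\hat\sigma_S^2=\sum\pi_i^SY_i^2$. Fan, Fan & Jiang take $q=1$ and $n'=n$, so that the two estimators use disjoint data. We do not require this. Put
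$$
B_S=\sum\pi_i^S\bar\sigma_i^2-\sigma_T^2,\qquad s_S^2=2\sum(\pi_i^S)^2\sigma_{t_i}^4,\qquad S=\frac{\hat\sigma_S^2-\sigma_T^2-B_S}{s_S}.
$$
The effective sample size is
$$
D=\#\{i<N-n':|r_i-r_T|\le h\}.
$$
Condition (A4) asks that $D\to\infty$ and $\Delta D\to0$. The next result describes the design near $r_T$ and verifies this condition. Let $T_1=\min(T,1)$.

**Proposition 1.** *Assume (A1)–(A3).*

*(i) If $D\to\infty$ in probability, then for every Lipschitz $f$ with compact support,*
$$
\sum_{i<N-n'}f\{(r_i-r_T)/h\}=\tfrac12D\Big\{\int f+o_p(1)\Big\}.
$$

*(ii) If $T$ is bounded, then $\Delta D\to0$ in probability. If $T$ is fixed and $Nh^{1+\kappa}\to\infty$ for some $\kappa>0$, then $D\to\infty$ in probability.*

*(iii) Under the Hölder condition (A5), if $h\sqrt{T_1}/\Delta\to\infty$, then $1/D=O_p\{\Delta/(h\sqrt{T_1})\}$.*

*(iv) Under (A5), $D=\{2+o_p(1)\}Nh\hat p$ whenever $Nh\hat p\to\infty$ in probability. Here $T\hat p$ is a weighted average, over a vanishing neighbourhood of $r_T$, of the occupation density of $r$ on $[0,T-n'\Delta]$.*

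**Theorem 2.** *Under (A1)–(A4), $S\to\mathcal N(0,1)$ in distribution. If $u_N\le T$ and $u_N/h^2\to\infty$, the conditional law of $S$ given $\mathcal F_{T-u_N}$ also converges to $\mathcal N(0,1)$, in probability. If (A2) holds with $\omega(u)\le C\sqrt u$, then $\bar\sigma_i^2$ may be replaced by $\sigma_{t_i}^2$ in $B_S$.*

## 3. Integration of the two estimators

### 3.1. Dynamic weights

Let $\hat s_{ES}/s_{ES}\to1$ and $\hat s_S/s_S\to1$ in probability, and set
$$
\hat w=\frac{\hat s_S^2}{\hat s_S^2+\hat s_{ES}^2},\qquad \frac1{s_I^2}=\frac1{s_{ES}^2}+\frac1{s_S^2}. \tag{3}
$$
Suppose that $\sigma_s-\sigma_T=o_p(1)$ uniformly over the sampling intervals used by the two estimators, as when $\sigma_t=\sigma(r_t)$ with $\sigma(\cdot)$ continuous. Both estimators are then consistent. One may take $\hat s_{ES}^2=2\hat\sigma_{ES}^4\sum(\pi_i^{ES})^2$ and $\hat s_S^2=2\hat\sigma_S^4\sum(\pi_i^S)^2$.

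### 3.2. Sampling properties

Our main result is the following.

**Theorem 3.** *Assume (A1)–(A4).*

*(a) Asymptotic independence: $(U,S)\to\mathcal N(0,I_2)$ in distribution.*

*(b) Normality of the integrated estimator: if (A5) also holds and $n\Delta/T_1\le(\Delta/T_1)^\kappa$ for some $\kappa>0$, then*
$$
\frac{\hat\sigma_I^2-\sigma_T^2-\hat wB_{ES}-(1-\hat w)B_S}{s_I}\to\mathcal N(0,1)\quad\text{in distribution}. \tag{4}
$$

By (3), $s_I<\min(s_{ES},s_S)$. The ratio $s_S/s_{ES}$ may be random and need not converge.

On a fixed horizon, part (a) applies to every process (2) with locally bounded drift and continuous positive volatility. Condition (A5) allows leverage, rough volatility with any Hurst index, and Itô semimartingale volatility with jumps. Under (A5), Proposition 1 shows that part (a) holds in the whole range
$$
n\to\infty,\quad \lambda\to1,\quad n\Delta\to0,\quad h\to0,\quad Nh\to\infty .
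$$

To recover the earlier theorem, take an ergodic stationary diffusion with positive Lipschitz $\sigma^2(\cdot)$ and invariant density $p$, and let $T\to\infty$. Conditions (A1), (A2) and (A5) hold with $\omega(u)\le C\sqrt u$. If the coefficients grow at most linearly and $p$ has a second moment, the normalised occupation density converges to $p$ uniformly on compact sets, in probability (van Zanten, 2000). Condition (A4) then follows from $Nh\to\infty$ and $Nh\Delta\to0$. For $q=1$ and symmetric $K$,
$$
s_S^2\sim\frac{2\sigma_T^4\int K^2}{Nh\,p(r_T)} .
$$
For twice differentiable $\sigma^2(\cdot)$, the biases are $O_p(\sqrt{n\Delta})$ and, with the centring $\sigma_{t_i}^2$, $O_p(h^2)$. They are negligible under the rate conditions of Fan, Fan & Jiang. Two of our technical conditions are not among theirs: the kernel is Lipschitz, and the horizon grows at most polynomially in $1/\Delta$.

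Neither regularity assumption on the volatility can be deleted.

**Proposition 2.** *Let $T=1$ and $\mu=0$.*

*(i) For every $\delta>0$ there are models with $1\le\sigma_t\le1+\delta$ that satisfy (A1), (A3) and (A4), and for which $S$ has a limit law with positive mean.*

*(ii) There are models with $\sup_t|\sigma_t-1|\to0$ that satisfy all hypotheses of Theorem 3(b) except (A5), and for which the left side of (4) has a limit law with positive mean.*

## 4. Integration when the volatility function changes over time

Suppose that $\sigma_t^2=v(t,r_t)$. Semiparametric models of this kind were studied by Fan, Jiang, Zhang & Zhou (2003). Remote history now biases the state-domain estimator. Since Theorem 2 allows a shrinking horizon, we can localise in time and state together.

Let $T=1$, $0<\alpha\le1$, $\beta\ge1$, $q=\lceil\beta\rceil-1$ and $L=L_N\in[0,1]$. Let $\mathcal V$ be the class of models (2) with $r_0=0$, $|\mu_t|\le1$ and $\sigma_t^2=v(t,r_t)$, where $1/2\le v\le2$, $|\partial_x^kv|\le1$ for $1\le k\le q$, and
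$$
|v(t,x)-v(s,x)|\le L|t-s|^\alpha,\qquad |\partial_x^qv(t,x)-\partial_x^qv(t,y)|\le|x-y|^{\beta-q}.
$$
Define
$$
\varepsilon_N=\max\Big\{\Delta^{\frac{\beta}{2\beta+1}},\ \big(\Delta L^{\frac1{2\alpha}}\big)^{\frac{1}{2+1/\beta+1/(2\alpha)}},\ \big(\Delta L^{\frac1\alpha}\big)^{\frac{\alpha}{2\alpha+1}}\Big\}.
$$
With $\tau=\min\{1,(\varepsilon_N/L)^{1/\alpha}\}$ and $h_0=\varepsilon_N^{1/\beta}$, this is the solution of
$$
\varepsilon_N^2\min(\tau,h_0\sqrt\tau)=\Delta . \tag{5}
$$

**Theorem 4.** *The minimax rate for $\sigma_T^2$ over $\mathcal V$ is $\varepsilon_N$, in the following sense.*

*(a) Let $k_N\to\infty$ arbitrarily slowly, with $k_N\varepsilon_N\le1$. Compute $\hat\sigma_S^2$ from the observations in $[1-\tau,1]$, with $n'=0$ and $h=\min(h_0,\sqrt\tau)/k_N$. Then*
$$
\sup_{\mathcal V}P(|\hat\sigma_S^2-\sigma_T^2|>k_N\varepsilon_N)\to0 .
$$

*(b) There is $c>0$ such that, with the infimum taken over all estimators,*
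$$
\liminf_N\ \inf_{\hat\sigma^2}\ \sup_{\mathcal V}P(|\hat\sigma^2-\sigma_T^2|\ge c\varepsilon_N)\ge\tfrac14 .
$$

The first term of $\varepsilon_N$ is the rate for time-homogeneous diffusions (Hoffmann, 1999). The third is the rate for a function of time alone. The second reflects the order $h\sqrt\tau$ of the time that a path spends within $h$ of its endpoint during the last $\tau$ units.

For $\alpha=1$ and $\beta=2$ the rate is $\max(N^{-2/5},L^{1/6}N^{-1/3})$. When $L=1$ it equals $N^{-1/3}$. In that case the state-domain estimator based on the whole record is in general inconsistent, and exponential smoothing has the rate $N^{-1/4}$ (Foster & Nelson, 1996).

## 5. Conclusions

The asymptotic independence behind dynamic integration follows from the local behaviour of a continuous Itô process and requires no ergodic or Markov structure. When the volatility function changes over time, simultaneous localisation in both domains attains the optimal rate. We have not treated jumps in $r$ or data-driven choices of $n$, $h$ and $\tau$.

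## 6. Appendix

For every $\varepsilon>0$ we require a constant $C_0\ge1$, intervals $J=J_N$ and nondecreasing functions $\omega=\omega_N\le1$ for which (A1) and (A2) hold.

**(A1)** $P\{\operatorname{dist}(r_T,J^c)\ge1/C_0\}\ge1-\varepsilon$. Whenever $r_t\in J$, we have $|\mu_t|\le C_0$ and $1/C_0\le\sigma_t\le C_0$.

**(A2)** $E\{\min(|\sigma_{t+u}-\sigma_t|,1)\mid\mathcal F_t\}\le\omega(u)$ on $\{r_t\in J\}$, and $\lim_{u\downarrow0}\limsup_N\omega(u)=0$.

**(A3)** $n\to\infty$, $\lambda\to1$, $n\Delta/T_1\to0$, $h^2/T_1\to0$, $Nh\ge\sqrt{T_1}$, and $T\le\max(h,\Delta)^{-C}$ for some $C>0$.

**(A4)** $D\to\infty$ and $\Delta D\to0$ in probability.

**(A5)** In (A2), $\omega(u)\le Cu^\kappa$ for some $C,\kappa>0$.

It suffices that (A1), (A2) and (A5) hold for coefficients that agree with $(\mu,\sigma)$ on $[0,T]$ with probability $1-\varepsilon$. For a fixed process on a fixed horizon, with continuous $\sigma>0$ and locally bounded $\mu$, choose bounds and a modulus of continuity that hold with probability $1-\varepsilon$. Truncating $\mu$ and freezing $\sigma$ when these first fail gives (A1) and (A2) with $J=\mathbb R$.

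### Conventions

Standard facts about local time and continuous martingales are taken from Revuz & Yor (1999). Fix $\varepsilon$. The positive constants $c,C$ may depend on it. Write $\mathcal F_i=\mathcal F_{t_i}$, $\zeta_i=\Delta^{-1/2}(W_{t_{i+1}}-W_{t_i})$ and $J_0=\{x:\operatorname{dist}(x,J^c)\ge1/(2C_0)\}$.

Let $\tilde\mu,\tilde\sigma$ be the coefficients truncated to the bounds in (A1), and let $d\tilde r=\tilde\mu\,dt+\tilde\sigma\,dW$. The increments of $r$ and $\tilde r$ agree while $r$ stays in $J$. Let $\xi_i$ be $Y_i^2-\bar\sigma_i^2$ computed from $\tilde r$, minus its conditional mean given $\mathcal F_i$. That mean is $O(\sqrt\Delta)$. The Burkholder inequalities and (A2) give, uniformly in $i$,
$$
E(\xi_i^4\mid\mathcal F_i)\le C,\qquad E(\xi_i^2\mid\mathcal F_i)=2\sigma_{t_i}^4+o(1)\ \text{ on }\{r_i\in J\}. \tag{6}
$$

If $T<1$, divide time by $T$ and space by $\sqrt T$. This changes neither the estimators nor the $\xi_i$, and it preserves (A1)–(A3) and (A5). We may thus assume $T\ge1$. Put
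$$
b=\max(h,\Delta)^{c_1},\qquad R=\sqrt b,
$$
where $0<c_1\le1/3$ is fixed. By (A3), $b^C\le h\le b^3$, $\Delta\le b^3$ and $T\le b^{-C}$. A quantity is *negligible* if it is $O(b^k)$ for every $k$.

Let $N'=\min\{N-n',\lfloor(T-h^{3/2})/\Delta\rfloor\}$ and $T'=N'\Delta$. Call the indices $1\le i<N'$ *old*. At most $n_0=2+h^{3/2}/\Delta$ indices below $N-n'$ are not old. For the cells $[jb,(j+1)b)$, put
$$
O_j=b^{-1}\int_0^{T'}1\{jb\le r_s<(j+1)b\}\,\sigma_s^2\,ds .
$$

**Lemma 1.** *(i) For $s\le1$, the conditional probability given $\mathcal F_t$ that $\tilde r$ oscillates by at least $d$ on $[t,t+s]$ is at most $Ce^{-cd^2/s}$.*

*(ii) If $y$ is $\mathcal F_{T-s}$-measurable and $s\le\rho$, then, with $\gamma=C_0^{-4}$,*
$$
P(|r_T-y|\le\rho,\ r\text{ stays in }J\text{ on }[T-s,T])\le C(\rho/\sqrt s)^\gamma .
$$

*(iii) For some $c_0>0$ and all large $N$, $P\{\operatorname{dist}(r_T,J^c)\ge1/C_0,\ O_{\lfloor r_T/b\rfloor}<c_0\}\le\varepsilon$.*

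Bounds of type (ii) for controlled martingales are known; see Gurel-Gurevich, Peres & Zeitouni (2014) and Armstrong & Zeitouni (2016).

**Proof.** Part (i) is the exponential martingale inequality.

For (ii), let $X_t=r_{T-s}-y+\int_{T-s}^t\tilde\sigma\,dW$ and $u_t=\rho^2+T-t$. By Itô's formula, $u_t^{-\gamma/2}\exp\{-X_t^2/(2C_0^2u_t)\}$ is a supermartingale. It starts below $s^{-\gamma/2}$, and on the event in question it ends above $c\rho^{-\gamma}$.

For (iii), fix a small $s$. At a cost in probability that vanishes with $s$, we may assume that $r$ stays in $J$ on $[T-s,T]$, by (i), and that $\tilde r$ has no drift there, by Girsanov's theorem. Put $a=\tilde\sigma_{T-s}\sqrt s$. Then $(\tilde r_t-\tilde r_{T-s})/a=B_{A(t)}$ for a Brownian motion $B$. By (A2), $A(T)$ and $A(T')$ are close to 1 in probability when $s$ is small and $N$ is large.

The variable $O_{\lfloor r_T/b\rfloor}$ is at least $a$ times an average of local times of $B$ at time $A(T')$, over levels within $b/a$ of $B_{A(T)}$. Brownian local time is jointly continuous. By time reversal, it is almost surely positive at time 1 and level $B_1$. This proves (iii). ∎

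We discard the exceptional events in (A1), in the modification of the coefficients, and in Lemma 1(iii). Their total probability is at most $3\varepsilon$. Below, "with high probability", $o_p$ and $O_p$ refer to the remaining event, and we let $\varepsilon\downarrow0$ at the end.

Except with negligible probability, $\tilde r$ oscillates by less than $b^{5/4}$ on every sampling interval. In that case
$$
Y_i^2-\bar\sigma_i^2=\xi_i+O(\sqrt\Delta)\quad\text{whenever }r_i\in J_0, \tag{7}
$$
with $\Delta$ in its original units.

Let $r_*$ be the point of $\bar J$ nearest to $r_0$. To reach $r_T$, the path must cross the interval between $r_*$ and $r_T$. Hence $|r_T-r_*|\le2\sup_t|\tilde r_t-\tilde r_0|=O_p(T)$. Union bounds over cells, or over points of $h\mathbb Z$, near $r_T$ may therefore be taken over those within $T/b$ of $r_*$. These form an $\mathcal F_0$-measurable family of size at most $b^{-C}$.

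### Proof of Theorem 1

For $i\ge N-n$, the variables $\xi_i-\tilde\sigma_{T-n\Delta}^2(\zeta_i^2-1)$ are martingale differences. On $\{r_{T-n\Delta}\in J\}$, their second moments given $\mathcal F_{T-n\Delta}$ tend to zero uniformly, by (A2). The remainder in (7) contributes $O(\sqrt{n\Delta})$ to $U$. Hence
$$
U=U'+o_p(1),\qquad U'=\frac{\sum\pi_i^{ES}(\zeta_i^2-1)}{\{2\sum(\pi_i^{ES})^2\}^{1/2}}. \tag{8}
$$
Since $\max_i(\pi_i^{ES})^2/\sum(\pi_i^{ES})^2\to0$, Lindeberg's theorem applies. ∎

### Three lemmas on the design

Let $g_t$ be either $1$ or $\tilde\sigma_t^4$. A *test function* is a Lipschitz function with compact support. For a test function $f$, write $f_{x,\rho}(y)=f\{(y-x)/\rho\}$. Define also
$$
w_{x,\rho}(y)=\min\{1,|\rho/(y-x)|^{3/2}\}\,1\{|y-x|\le R\},\qquad \eta(\rho)=\{\omega(\rho)+\rho\}^{1/40}.
$$
The next proof freezes the volatility over a short interval, a device used for instance by Fournier & Printems (2010).

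**Lemma 2.** *Let $f$ be a test function with $\int f=0$. Let $x\in J_0$, $h\le\rho\le8b$ and $s=\rho^2\eta(\rho)^{-4}$. For $t\ge s$,*
$$
|E\{g_tf_{x,\rho}(r_t)\mid\mathcal F_{t-s}\}|\le C\eta(\rho)\,E\{w_{x,\rho}(r_t)\mid\mathcal F_{t-s}\}+\text{a negligible constant}.
$$

**Proof.** Note that $s\le\rho^{19/10}$. If $|r_{t-s}-x|>R/2$, the left side is negligible by Lemma 1(i). Otherwise we may replace the increment of $r$ by that of $\tilde r$, at negligible cost.

Put $H=\sqrt s/\rho=\eta(\rho)^{-2}$ and $y=(r_{t-s}-x)/\rho$. The increment is at most $CH\rho$ with probability at least $1/2$. The expectation on the right is therefore at least $c(H+|y|)^{-3/2}$.

Let $r'=r_{t-s}+\sigma_{t-s}(W_t-W_{t-s})$. Since $\int f=0$, a bound on the derivative of the normal density gives
$$
|E\{g_{t-s}f_{x,\rho}(r')\mid\mathcal F_{t-s}\}|\le C(H+|y|)^{-2}\le C\eta(\rho)(H+|y|)^{-3/2}.
$$
The conditional mean of $|g_tf_{x,\rho}(r_t)-g_{t-s}f_{x,\rho}(r')|$ is at most $CH\{\omega(\rho)+\rho\}^{1/2}$, by (A2). It is also at most $CH^2/(H+|y|)^2$, by Chebyshev's inequality. The geometric mean of these bounds, with exponents $1/4$ and $3/4$, is at most
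$$
CH^2\eta(\rho)^5(H+|y|)^{-3/2}=C\eta(\rho)(H+|y|)^{-3/2}.\qquad∎
$$

Fix a test function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Set
$$
\nu^g(f)=\sum_{i\text{ old}}E\{g_{t_i}f(r_i)\mid\mathcal F_{i-1}\},\qquad \Lambda^g(x,\rho)=\nu^g(\chi_{x,\rho})\Big/\!\int\chi .
$$
We omit $g$ when $g=1$. Note that $\Lambda^g\asymp\Lambda$.

Let $f_i$ be $\mathcal F_i$-measurable with $|f_i|\le1$. Let $m\ge1$ and $|\theta|\le1$, and put $\mathcal F_i=\mathcal F_0$ for $i<0$. Then
$$
E\Big[\exp\Big\{\frac1m\sum_i\big(\theta f_i-\theta E(f_i\mid\mathcal F_{i-m})-\theta^2E(|f_i|\mid\mathcal F_{i-m})\big)\Big\}\,\Big|\,\mathcal F_0\Big]\le1 . \tag{9}
$$
Indeed, $e^z\le1+z+z^2$ for $|z|\le1$ gives a supermartingale on each residue class modulo $m$. Hölder's inequality combines the classes.

**Lemma 3.** *Let $\rho$ range over $h,2h,4h,\dots,\rho_*$, where $4b\le\rho_*<8b$. Let $O_*$ be the largest $O_j$ among the cells within $4R$ of $r_T$. Fix a test function $f$ and $0<\kappa\le1/4$. With high probability, for all these $\rho$ and all $x\in h\mathbb Z$ within $R$ of $r_T$,*
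$$
\nu^g(f_{x,\rho})=\Lambda^g(x,\rho)\Big\{\int f+O(\eta(\rho))\Big\}, \tag{10}
$$
$$
\nu(w_{x,\rho})\le C\Lambda(x,\rho),\qquad \Lambda(x,\rho)\ge c\rho^{1+\kappa}/\Delta,\qquad \Lambda(x,\rho_*)\asymp bO_*/\Delta . \tag{11}
$$
*Under (A5), moreover,*
$$
\Lambda^g(x,h)=\{1+o(1)\}\frac{h}{\rho_*\int\chi}\sum_{i\text{ old}}g_{t_i}\chi_{x,\rho_*}(r_i). \tag{12}
$$

**Proof.** *The largest scale.* Take two cells $j,j'$ in $J_0$ at distance at most $9R$. Let $F''=b^{-1}(1_{\text{cell }j}-1_{\text{cell }j'})$, with $F'=0$ outside their convex hull. Then $|F'|\le1$, and the Itô–Tanaka formula gives
$$
O_j-O_{j'}=2\{F(r_{T'})-F(r_0)\}-2\int_0^{T'}F'(r_s)\,dr_s .
$$
The martingale part of the integral is bounded by $b^{-1/4}$ times its quadratic variation plus $b^{1/8}$, except with probability $2\exp(-2b^{-1/8})$. A union bound covers all pairs.

For cells within $4R$ of $r_T$, the quadratic variation and the drift part are at most $CRO_*$. Thus $|O_j-O_{j'}|\le C(b^{1/4}O_*+b^{1/8})$. Since $O_*\ge c_0$, all these $O_j$ equal $\{1+o(1)\}O_*$.

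Near $r_T$, the path oscillates by less than $b$ on each sampling interval. Each cell within $3R$ of $r_T$ therefore contains at most $CbO_*/\Delta$ old observations, while $[x-4b,x+4b]$ contains at least $cbO_*/\Delta$. By (9) with $m=1$ and $\theta=\pm b^{1/20}$, both $\nu(\chi_{x,\rho_*})$ and $\nu(w_{x,\rho_*})$ are of exact order $bO_*/\Delta$.

*Cancellation.* We claim that, if $\int f=0$, then with high probability, for all $x$ and $\rho$,
$$
|\nu^g(f_{x,\rho})|\le C\{\eta(\rho)\nu(w_{x,\rho})+\rho^{9/5}/\Delta\}. \tag{13}
$$
Let $m=\lceil s/\Delta\rceil$, with $s$ as in Lemma 2. If $m=1$, sum the bounds in that lemma.

If $m>1$, then $m\le2\rho^{19/10}/\Delta$. Take $\theta=\rho^{1/20}\le\eta(\rho)$. By (9), except with negligible probability,
$$
\Big|\sum\{f_i-E(f_i\mid\mathcal F_{i-l})\}\Big|\le\theta\sum E(|f_i|\mid\mathcal F_{i-l})+m\theta^{-2},\qquad l=1,m .
$$
Applied to $w_{x,\rho}(r_i)$, this bounds the sum of its lag-$m$ conditional means by $C\{\nu(w_{x,\rho})+m\theta^{-2}\}$. Apply it next to $g_{t_i}f_{x,\rho}(r_i)$, whose modulus is at most $Cw_{x,\rho}(r_i)$. Use Lemma 2 for $i\ge m$ and a trivial bound for $i<m$. Since $m\theta^{-2}\le2\rho^{9/5}/\Delta$, we obtain (13).

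*Descent.* Put $A(\rho)=\nu(\chi_{x,\rho})$ and $A'(\rho)=\nu(w_{x,\rho})$. Pointwise comparison gives
$$
A'(\rho/2)\le2^{-3/2}A'(\rho)+A(\rho).
$$
At $\rho_*$ we have $A'\le C_1A$ for some $C_1\ge16$, and $A\ge c\rho^{1+\kappa}/\Delta$. Suppose that both bounds hold at $\rho$. Then (13) with $f=\chi(2\,\cdot)-\chi/2$ gives, for large $N$,
$$
A(\rho/2)\ge\{\tfrac12-C\eta(\rho)\}A(\rho)\ge2^{-1-\kappa}A(\rho).
$$
Since $2^{-3/2}C_1+1\le2^{-5/4}C_1$, both bounds hold at $\rho/2$. This proves (11). Applying (13) to $f-\chi\int f/\int\chi$ gives (10).

In particular, $\Lambda^g(x,\rho/2)=\frac12\Lambda^g(x,\rho)\{1+O(\eta(\rho))\}$. Under (A5), the sum of $\eta(\rho)$ over all scales tends to zero. Multiplying these relations and using (9) at $\rho_*$ proves (12). ∎

Fix integers $M\ge2$ and $a_0\ge0$, and let $\ell=Mh$. Call $[j\ell,(j+1)\ell)$ *block* $j$, and let $j_T$ be the block containing $r_T$. Define
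$$
a(j)=\max\{a_0,\lceil\log_2\Lambda(j\ell,h)\rceil\},\qquad z_T=(j_T,a(j_T)).
$$
The function $a(\cdot)$ is $\mathcal F_{T-h^{3/2}}$-measurable. By Lemma 3, two facts hold with high probability. First, $|a(j+1)-a(j)|\le1$ for all blocks within $R/2$ of $r_T$. Second, $z_T$ lies in an $\mathcal F_0$-measurable set of size $b^{-C}$, because $ch^{5/4}/\Delta\le\Lambda(j_T\ell,h)\le T/\Delta$.

The next lemma shows that $z_T$ cannot be steered into a sparse set. Its hierarchy of bad sites is the usual one from renormalisation arguments in percolation.

**Lemma 4.** *For every $\delta>0$ there is $p>0$, independent of $M$ and $a_0$, with the following property. Let $\mathcal B\subset\mathbb Z^2$ be $\mathcal F_{T-h^{3/2}}$-measurable. Suppose that*
$$
P(z_1,\dots,z_k\in\mathcal B\mid\mathcal F_0)\le p^k \tag{14}
$$
*for all $k$ and all sites whose first coordinates differ pairwise by at least 4. Then, off the discarded event, $z_T\in\mathcal B$ has probability at most $\delta+o(1)$.*

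**Proof.** For a large $Q$, put $Q_k=2^kQ$, $L_0=1$ and $L_{k+1}=Q_k^2L_k$. Distances are in the maximum norm. A site is $0$-bad if it lies in $\mathcal B$. It is $(k+1)$-bad if, within distance $L_{k+1}/2$ of it, there are two $k$-bad sites whose first coordinates differ by more than $6L_k$.

By induction, a $k$-bad site has $2^k$ witnesses in $\mathcal B$, within distance $L_k$ and separated as in (14). The number $m_k$ of possible witness configurations satisfies $m_{k+1}\le(2L_{k+1})^4m_k^2$. Since $\sum2^{-k}\log L_k<\infty$, we have $m_k\le C_Q^{2^k}$.

Take $p=1/(eC_Q)$. A given site is then $k$-bad with probability at most $e^{-2^k}$. Choose $k_*$ with $2^{k_*}\asymp\log^2(1/h)$. By a union bound, with high probability $z_T$ is not $k_*$-bad. Also $L_{k_*}=h^{-o(1)}$.

It remains to bound, for $k<k_*$, the probability that $z_T$ is $k$-bad but not $(k+1)$-bad. Put $s_k=(Q_kL_k\ell)^2$. For large $N$, $s_k\le\min(h^{3/2},L_k\ell)$. Among the blocks $j$ for which $(j,a(j))$ is $k$-bad, let $j_k$ be one nearest to the block of $r_{T-s_k}$. It is $\mathcal F_{T-s_k}$-measurable.

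We may assume that $r$ stays in $J$ after time $T-h^{3/2}$. Except with probability $Ce^{-cQ_k^2}$, we have $|r_T-r_{T-s_k}|\le L_{k+1}\ell/8$, and hence $|j_k-j_T|\le L_{k+1}/2$. The Lipschitz property of $a(\cdot)$ then places $(j_k,a(j_k))$ within $L_{k+1}/2$ of $z_T$. Since $z_T$ is not $(k+1)$-bad, $|j_k-j_T|\le6L_k$. By Lemma 1(ii), this has probability at most $CQ_k^{-\gamma}$.

Summing over $k$ gives $CQ^{-\gamma}$, which is less than $\delta$ for large $Q$. ∎

### Proof of Proposition 1

Write $\Lambda^g$ for $\Lambda^g(x,h)$ at the point $x\in h\mathbb Z$ nearest to $r_T$. By (10), moving $x$ by $O(h)$ changes it by a factor $1+o_p(1)$.

Let $f$ be a test function supported in $[-M,2M]$, scaled so that $|gf|\le1$. Put
$$
E_j=\sum_{i\text{ old}}g_{t_i}f_{j\ell,h}(r_i)-\nu^g(f_{j\ell,h}).
$$
By Lemma 3, there is $C_2\ge1$ such that $\nu^g(|f|_{j\ell,h})\le C_22^a$ at $(j,a)=z_T$ with high probability. Let $\mathcal B$ consist of the sites with $a\ge a_0$ that satisfy this inequality and $E_j>\delta2^a$.

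The functions attached to separated sites have disjoint supports. Apply (9) to their sum, with $m=1$ and $\theta=\delta/(2C_2)$. This gives (14) with $p=\exp\{-\delta^22^{a_0}/(4C_2)\}$. The same argument applies to $-f$. By Lemma 4, for large $a_0$,
$$
|E_{j_T}|\le\delta(2^{a_0}+3\Lambda)
$$
except with probability $2\delta+o(1)$.

By (11), $n_0=2+o_p(\Lambda)$. Taking $f\ge0$ positive on $[-1,M+1]$ shows that $D\to\infty$ implies $\Lambda\to\infty$. When $\Lambda\to\infty$, we get $E_{j_T}=o_p(\Lambda)$. Now use (10) and approximate the translates of $f$ by a finite net. For every test function $f$ and every $M$,
$$
\sum_{i\text{ old}}g_{t_i}f_{x,h}(r_i)=\Lambda^g\Big\{\int f+o_p(1)\Big\}\quad\text{uniformly in }|x-r_T|\le Mh . \tag{15}
$$
The other indices contribute $o_p(\Lambda)$. By sandwiching, (15) extends to indicators of intervals, so $D=\{2+o_p(1)\}\Lambda$. This proves (i).

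The lower bounds in (ii) and (iii) follow from (11), (12) and $O_*\ge c_0$. Summing $bO_j$ over the cells near $r_T$ gives $O_*\le CT/R$. Hence $\Delta D\le CT\sqrt b+\Delta n_0$, which completes (ii).

For (iv), replace the sum in (12) by $\Delta^{-1}\int_0^{T-n'\Delta}\chi_{r_T,\rho_*}(r_s)\,ds$. The relative error is $o_p(1)$, because $h$ and the oscillations over sampling intervals are $o(b)$. ∎

### Proof of Theorem 2

Let $f\not\equiv0$ be a test function supported in $[-M_0,M_0]$, where $M_0$ is an integer, and take $M\ge M_0$. Define
$$
Z(x)=\sum_{i\text{ old}}f_{x,h}(r_i)\xi_i,\qquad V(x)=\sum_{i\text{ old}}f_{x,h}(r_i)^2E(\xi_i^2\mid\mathcal F_i).
$$
By (6) and (15), $V(x)=\{1+o_p(1)\}V_*$ uniformly on block $j_T$, where $V_*=2\Lambda^{\tilde\sigma^4}\int f^2$. With high probability, $V_*/2^{a(j_T)}$ lies between two positive constants that do not depend on $M$.

Fix a real $\theta$ and put
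$$
\varphi(x)=\exp\{\mathrm i\theta Z(x)/\sqrt{V(x)}\}-e^{-\theta^2/2},
$$
with $0/0=0$. Let $\bar\varphi(x)$ be the average of $\varphi$ over the block containing $x$.

*Step 1: a product bound.* Let $X_1,\dots,X_k$ be Hilbert-space martingales starting from zero, with predictable quadratic variations $\langle X_l\rangle$ bounded by constants $v_l$. Suppose that at most one of them moves at each step, and that its index is predictable. Then $\prod_l(\|X_l\|^2+v_l-\langle X_l\rangle)$ is a nonnegative martingale. At the final time,
$$
P(\|X_l\|^2\ge v_l/p\text{ for all }l\mid\mathcal F_0)\le p^k . \tag{16}
$$

Let $I(j,a)$ consist of the first $4M2^a$ old indices for which $r_i$ lies in block $j-1$, $j$ or $j+1$. Whether $i\in I(j,a)$ is known at time $t_i$. These sets are disjoint for sites separated as in (14). By (15), with high probability the cap $4M2^a$ is not reached at $z_T$.

*Step 2: regularity.* Restrict the sum defining $Z$ to $I(j,a)$, and use the norm $\|z\|^2=\int(h^{-1}z^2+hz'^2)\,dx$. The resulting martingale has predictable quadratic variation at most $CM2^a$. By (16) and Lemma 4, except with probability $\delta+o(1)$,
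$$
\int_{\text{block }j_T}(h^{-1}Z^2+hZ'^2)\,dx\le C_\delta M2^{a(j_T)}, \tag{17}
$$
where $C_\delta$ does not depend on $M$. For fixed $M$ it follows that, uniformly on this block,
$$
Z(x)=O_p(\sqrt\Lambda),\qquad |Z(x)-Z(y)|\le O_p(\sqrt\Lambda)\,(|x-y|/h)^{1/2}. \tag{18}
$$

*Step 3: block averages.* Fix $u$ and take $a_0$ large. For $x$ in block $j$ and $a\ge a_0$, consider the martingale with final value
$$
\mathcal E_{j,a}(x)=\prod_i\frac{\exp\{\mathrm iu2^{-a/2}f_{x,h}(r_i)\xi_i\}}{E[\exp\{\mathrm iu2^{-a/2}f_{x,h}(r_i)\xi_i\}\mid\mathcal F_i]} .
$$
The product runs over the first $3M_02^a$ indices in $I(j,a)$ with $|r_i-x|\le M_0h$. Each denominator is $1+O(2^{-a})$, so all partial products are bounded by a constant independent of $M$. The increment at step $i$ is therefore at most
$$
C2^{-a/2}(1+|\xi_i|)\,1\{|r_i-x|\le M_0h\}.
$$

After averaging over $x$ in the block, the increment is at most $CM^{-1}2^{-a/2}(1+|\xi_i|)$. It vanishes unless $i\in I(j,a)$. The averaged martingale thus has predictable quadratic variation at most $C/M$. By (16) and Lemma 4, the block average of $\mathcal E_{z_T}$ tends to 1 in probability as first $N\to\infty$ and then $M\to\infty$.

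At $(j,a)=z_T$, with high probability neither cap is reached, by (15). The product of the denominators is then $\exp\{-u^22^{-a}V_*/2+o_p(1)\}$, uniformly on the block. Hence the block average of $\exp(\mathrm iu2^{-a/2}Z)$ approaches $\exp(-u^22^{-a}V_*/2)$ in the same iterated limit.

By (17), these averages are Lipschitz in $u$, with a constant independent of $M$. A finite net lets us take the random value $u=\theta(2^a/V_*)^{1/2}$. We conclude that
$$
\bar\varphi(r_T)\to0\quad\text{in probability, as }N\to\infty\text{ and then }M\to\infty . \tag{19}
$$

*Step 4: the last move.* Fix a large $A$ and put $s=A^2\ell^2$. Let $\mathcal G$ be generated by $\mathcal F_{T-s}$ and the Brownian bridge of $W$ on $[T-s,T]$. Put
$$
r'=r_{T-s}+\tilde\sigma_{T-s}(W_T-W_{T-s}).
$$
For large $N$, the function $\varphi$ is $\mathcal G$-measurable. Given $\mathcal G$, the variable $r'$ is normal, and its density has total variation at most $C/(A\ell)$. Therefore
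$$
|E\{\varphi(r')-\bar\varphi(r')\mid\mathcal G\}|\le C/A .
$$
By (A2), $r_T-r'=o_p(h)$. With high probability the two points lie in the same block, and $\varphi(r_T)-\varphi(r')=o_p(1)$ by (18).

Together with (19), this shows that for each $\delta>0$ we can choose $M$ and $A$ so that
$$
\limsup_N|E\{\Psi\varphi(r_T)\}|\le\delta+18\varepsilon \tag{20}
$$
for every sequence of $\mathcal G$-measurable variables $\Psi$ with $|\Psi|\le1$. The last term accounts for the discarded event.

*Step 5: the estimator.* The non-old indices form a deterministic set of size at most $n_0$. Their contribution to $Z$ has mean squared norm at most $Cn_0$. The norm dominates the supremum norm, so this contribution is $o_p(\sqrt\Lambda)$ uniformly in $x$.

By (15), the design matrix of the local fit in the variables $u_i=(r_i-r_T)/h$, divided by $\Lambda$, converges to a positive definite matrix. Thus
$$
\pi_i^S=\Lambda^{-1}\sum_{k=0}^q\{d_k+o_p(1)\}u_i^kK(u_i),
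$$
with constants $d_k$ and remainders that do not depend on $i$. In particular, $\sum|\pi_i^S|=O_p(1)$.

Take $f(u)=\sum d_ku^kK(u)$. Then $s_S^2=\{1+o_p(1)\}V(r_T)/\Lambda^2$. Using (7), (A4), and (18) for each function $u^kK(u)$, we obtain
$$
S=Z(r_T)/\sqrt{V(r_T)}+o_p(1).
$$
For large $N$, $\mathcal F_{T-u_N}\subset\mathcal G$. Hence (20) proves both limit statements.

If $\omega(u)\le C\sqrt u$, define $\xi_i$ with $\tilde\sigma_{t_i}^2$ in place of the average variance. Its subtracted mean is still $O(\sqrt\Delta)$ on $\{r_i\in J\}$, and the proof is unchanged. ∎

### Proof of Theorem 3

(a) With $s$ and $\mathcal G$ as above, let $\zeta=(W_T-W_{T-s})/\sqrt s$. Write $\zeta_i=\zeta_i^0+e_i\zeta$, where $e_i=\operatorname{Cov}(\zeta_i,\zeta)$. Then $\zeta_i^0$ is $\mathcal G$-measurable and $\sum e_i^2\le1$. Moreover,
$$
\sum\pi_i^{ES}\{\zeta_i^2-(\zeta_i^0)^2\}=2\zeta\sum\pi_i^{ES}e_i\zeta_i-\zeta^2\sum\pi_i^{ES}e_i^2=O_p(\max_i\pi_i^{ES}).
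$$
By (8), $U=U^0+o_p(1)$ for a $\mathcal G$-measurable variable $U^0$. Take $\Psi=\exp(\mathrm i\theta'U^0)$ in (20) and apply Theorem 1.

(b) Define $\vartheta\in[0,\pi/2]$ by $\cos\vartheta=s_I/s_{ES}$. The left side of (4) equals $U\cos\vartheta+S\sin\vartheta+o_p(1)$.

Take $c_1\le\kappa/3$, so that $n\Delta\le b^3$, and let $N''=\min(N',N-n)$. Then $r_T-r_{N''}=o_p(b)$ and $N-N''=o(b/\Delta)$. In (12), we may therefore restrict the sum to $i<N''$ and centre it at $r_{N''}$, with relative error $o_p(1)$. Also $\sigma_T-\sigma_{t_{N''}}=o_p(1)$.

It follows that $\vartheta=\vartheta^0+o_p(1)$ for an $\mathcal F_{N''}$-measurable variable $\vartheta^0$. This variable is independent of $U'$ and is $\mathcal G$-measurable. Take $\Psi=\exp(\mathrm i\theta'U^0+\mathrm i\theta''\vartheta^0)$ in (20). In every subsequential limit, $\vartheta$, $U$ and $S$ are then independent, and the last two are standard normal. This proves (4). ∎

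### Proof of Proposition 2

(i) Take $h=\sqrt\Delta$ and $n'=n$, with $n$ and $\lambda$ as in (A3). Let $\sigma=1$ up to time $t_{N-1}$. On the last interval, let $\sigma=1$ if the local polynomial fit at the level $r_{N-1}$ exceeds 1, and let $\sigma=1+\delta$ otherwise.

Apply (15) and (20) to the Brownian record ending at $t_{N-1}$, using linear combinations of translates of the function $f$ from Step 5. By the Cramér–Wold device, the standardised errors at the levels $r_{N-1}+uh$ converge in finite-dimensional distribution to a centred stationary Gaussian process $G(u)$. Its covariance is $\Gamma(u)=\int f(v)f(v+u)\,dv/\int f^2$.

Conditioning on the last Brownian increment, we find that $S$ converges in law to
$$
G(\zeta)1\{G(0)>0\}+G((1+\delta)\zeta)1\{G(0)\le0\},
$$
where $\zeta$ is an independent standard normal variable. The mean is $(2\pi)^{-1/2}E\{\Gamma(\zeta)-\Gamma((1+\delta)\zeta)\}$. This is a positive multiple of
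$$
\int|\hat f(t)|^2\{e^{-t^2/2}-e^{-(1+\delta)^2t^2/2}\}\,dt>0 .
$$
Condition (A4) follows from (15).

(ii) We use a Riesz-product construction, in the spirit of the singular examples of Fabes & Kenig (1981). Take $h=\Delta^{4/5}$, $n=n'=\lfloor\Delta^{-1/5}\rfloor$ and $\lambda=1$. Let $k\to\infty$ slowly, and put $\delta=k^{-1/4}$ and $\rho_j=\Delta^{3/5+j/(10k)}$ for $1\le j\le k$.

On a *plain* sampling interval, $\sigma=1$. A *tilted* interval ends with consecutive subintervals of lengths $\rho_1^2,\dots,\rho_k^2$. On the $j$th of these, $\sigma^2=1+\delta\cos(x/\rho_j)$, where $x$ is the value of $r$ at its start. On the rest of the interval, $\sigma=1$.

Let all intervals before the last be tilted. Let the last be plain if $\sum_{i=N-n}^{N-2}(\zeta_i^2-1)>0$, and tilted otherwise. Conditions (A1)–(A3) hold, and (A4) follows from Proposition 1(ii).

Write $\phi(\cdot\,;v)$ for the centred normal density with variance $v$, and set
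$$
Q(y)=\int\phi(y-x;1+\delta\cos x)\,dx=1-\tfrac12e^{-1/2}\delta\cos y+O(\delta^2),\qquad \Pi(y)=\prod_{j\le k}Q(y/\rho_j).
$$
The periodic function $Q$ has mean 1. For fixed $k$, the transition density of a tilted interval is, uniformly in $x$ and $y$,
$$
\phi(y-x;\Delta)\Pi(y)+o(1)\,\Delta^{-1/2}e^{-|y-x|/\sqrt\Delta}. \tag{21}
$$
This follows by induction on $j$. Before subinterval $j$, the leading term varies on a scale much larger than $\rho_j$, so that subinterval multiplies it by $Q(y/\rho_j)$.

For fixed $k$, the phases $r_T/\rho_j$ modulo $2\pi$ are asymptotically independent given $\mathcal F_{N-1}$. They are uniform after a plain interval and have density $Q/(2\pi)$ after a tilted one. The corresponding means of $\log Q$ are $-c\delta^2+O(\delta^3)$ and $c\delta^2+O(\delta^3)$, and the variances are $O(\delta^2)$. Since $k\delta^2\to\infty$, for sufficiently slow growth of $k$ we have $\Pi(r_T)\to0$ after a plain last interval and $\Pi(r_T)\to\infty$ after a tilted one, in probability.

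Over any interval of length at least $\Delta$, the time average of $(\sigma-1)^2$ is $O(\Delta^{1/5})$. For $\rho\ge\sqrt\Delta$ and $g=1$, the proof of Lemma 2 therefore works with frozen volatility 1 and with $C\rho^{2/5}$ in place of $\omega(\rho)$. The errors in the descent of Lemma 3 are then summable down to $\rho\asymp\sqrt\Delta$.

By (9), the sums of $\chi_{x,\rho}(r_i)$ and $w_{x,\rho}(r_i)$ at that scale have exact order $O_*/\sqrt\Delta$. Here $O_*$ is bounded above and away from zero in probability, by Lemma 1(iii) and because $r$ is a Brownian motion run with a bounded clock.

Now sum (21) over the old indices, and use $h\ll\rho_k$. If $k$ grows slowly enough, $\Lambda$ has exact order $h\Pi(r_T)/\Delta\asymp n\Pi(r_T)$ in probability. Thus $\vartheta\to0$ after a plain last interval and $\vartheta\to\pi/2$ after a tilted one. The left side of (4) is
$$
U1\{U>0\}+S1\{U\le0\}+o_p(1).
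$$
By Theorem 3(a), its limit has mean $(2\pi)^{-1/2}$. ∎

### Proof of Theorem 4

(a) Take any sequence of models in $\mathcal V$, and regard $[1-\tau,1]$, rounded to the sampling grid, as the whole record. Conditions (A1), (A2) and (A5) hold with $J=\mathbb R$. By (5), $h\sqrt\tau/\Delta=(k_N\varepsilon_N^2)^{-1}\to\infty$, and also $h^2/\tau\to0$. Hence (A3) holds for a suitable auxiliary $n$, and (A4) holds by Proposition 1.

Theorem 2 and Proposition 1(iii) give $\hat\sigma_S^2-\sigma_T^2-B_S=O_p(\sqrt{k_N}\,\varepsilon_N)$. The weights reproduce polynomials of degree $q$ and satisfy $\sum|\pi_i^S|=O_p(1)$. Therefore
$$
B_S=O_p\big(L\tau^\alpha+h^\beta+\sqrt{\Delta\log N}\big)=O_p(\varepsilon_N).
$$
Since the sequence of models was arbitrary, (a) follows.

(b) Let $\delta=c\varepsilon_N$ with $c$ small. Put $m(t)=\{1-(1-t)/\tau\}_+$ if $\tau<1$, and $m\equiv1$ if $\tau=1$. Then $\delta|m(t)-m(s)|\le cL|t-s|^\alpha$.

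Suppose first that $h_0>\sqrt\tau$, so that $\varepsilon_N^2\tau=\Delta$. Compare the driftless models $v=1$ and $v=1+\delta m(t)$. Their targets differ by $\delta$, and their Kullback–Leibler divergence is at most $C\delta^2\tau/\Delta=Cc^2$. The two-point bound proves the claim.

Suppose now that $h_0\le\sqrt\tau$, so that $\varepsilon_N^2h_0\sqrt\tau=\Delta$. Choose a smooth $\psi$ supported in $(0,1)$ with $\psi'=1$ on $[0.1,0.9]$. For $\theta\in[-1,1]^{\mathbb Z}$, define $r$ by
$$
G(t,r_t)=W_t,\qquad G(t,x)=x+\delta h_0m(t)\sum_j\theta_j\psi(x/h_0-j).
$$
Itô's formula gives $v=(\partial_xG)^{-2}$ and $|\mu|\le C\delta(h_0/\tau+1/h_0)\le Cc$. These models belong to $\mathcal V$ for small $c$. Each map $G(t,\cdot)$ preserves the intervals $H_j=[jh_0,(j+1)h_0)$.

The vector $y=(G(t_i,r_i))_{1\le i\le N}$ is Gaussian. Its precision matrix $\mathsf Q$ is given by $\langle y,\mathsf Qy\rangle=\sum(y_{i+1}-y_i)^2/\Delta$, with $y_0=0$. For a smooth vector field $u$, put $\mathcal Du=\langle u,\mathsf Qy\rangle-\operatorname{div}u$. Gaussian integration by parts (Nualart, 2006, Section 1.3) gives
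$$
E(\mathcal Du)^2=E\langle u,\mathsf Qu\rangle+E\operatorname{tr}\{(\nabla u)^2\}. \tag{22}
$$
Differentiating the density of the observations shows that the score for $\theta_j$ is $-\mathcal Du$, where
$$
u_i=d(t_i,y_i),\qquad d(t,y)=\delta h_0m(t)\,\psi\{G^{-1}(t,y)/h_0-j\}.
$$
We have $|\partial_yd|\le C\delta$ and $|\partial_td|\le C\delta h_0/\tau\le C\delta/\sqrt\Delta$.

Let $0\le\chi_j\le1$ be smooth, equal to 1 on $H_j$, and supported within $h_0$ of $H_j$. Since $\chi_j'(y_N)u_N=0$, we have $\mathcal D\{\chi_j(y_N)u\}=\chi_j(y_N)\mathcal Du$. The Jacobian of $\chi_j(y_N)u$ is triangular, with diagonal entries $\chi_j(y_N)\partial_yd(t_i,y_i)$. By (22), for every $\theta$, the quantity $E\{1(r_T\in H_j)(\mathcal Du)^2\}$ is at most
$$
\mathcal I_j=C\delta^2\sum_{i:\,t_{i+1}>1-\tau}E\big[\chi_j(W_1)^2(1+\zeta_i^2)\,1\{W_{t_i}\in H_j\text{ or }W_{t_{i+1}}\in H_j\}\big].
$$
Summing over $j$ and bounding the density of $W_1-W_{t_{i+1}}$, we get
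$$
\sum_j\mathcal I_j\le C\delta^2(1+h_0\sqrt\tau/\Delta)\le Cc^2 .
$$

Let $p_j^\pm$ be the densities of the observations with $\theta_j=\pm1$ and the other coordinates fixed. Integrating the score over $\theta_j$ and applying the Cauchy–Schwarz inequality gives
$$
\sum_j\int_{\{r_T\in H_j\}}|p_j^+-p_j^-|\le2\sum_j\{P(W_1\in H_j)\,\mathcal I_j\}^{1/2}\le Cc .
$$

Give the $\theta_j$ independent uniform signs. On the event $A_j=\{r_T/h_0-j\in[0.1,0.9]\}$, the two values of $\sigma_T^2$ corresponding to $\theta_j=\pm1$ differ by at least $4\delta$. For small $c$, $A_j$ contains $\{W_1/h_0-j\in[1/8,7/8]\}$, and these last events have total probability $3/4+o(1)$. Any estimator therefore has error at least $\delta$ with average probability at least
$$
\frac12E_\theta\sum_j\int_{A_j}\min(p_j^+,p_j^-)\ge\frac38-Cc-o(1).
$$
This proves (b). ∎

## References

Aït-Sahalia, Y. & Park, J.Y. (2016). Bandwidth selection and asymptotic properties of local nonparametric estimators in possibly nonstationary continuous-time models. *J. Econometrics* **192**, 119–138.

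Armstrong, S.N. & Zeitouni, O. (2016). Local asymptotics for controlled martingales. *Ann. Appl. Probab.* **26**. arXiv:1402.2402.

Bandi, F.M. & Phillips, P.C.B. (2003). Fully nonparametric estimation of scalar diffusion models. *Econometrica* **71**, 241–283.

Fabes, E.B. & Kenig, C.E. (1981). Examples of singular parabolic measures and singular transition probability densities. *Duke Math. J.* **48**, 845–856.

Fan, J., Fan, Y. & Jiang, J. (2007). Dynamic integration of time- and state-domain methods for volatility estimation. *J. Am. Statist. Assoc.* **102**, 618–631. arXiv:math/0506029.

Fan, J., Fan, Y. & Lv, J. (2007). Aggregation of nonparametric estimators for volatility matrix. *J. Financial Econometrics* **5**, 321–357. arXiv:math/0701107.

Fan, J., Jiang, J., Zhang, C. & Zhou, Z. (2003). Time-dependent diffusion models for term structure dynamics. *Statistica Sinica* **13**, 965–992.

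Florens-Zmirou, D. (1993). On estimating the diffusion coefficient from discrete observations. *J. Appl. Probab.* **30**, 790–804.

Foster, D.P. & Nelson, D.B. (1996). Continuous record asymptotics for rolling sample variance estimators. *Econometrica* **64**, 139–174.

Fournier, N. & Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16**, 343–360.

Gurel-Gurevich, O., Peres, Y. & Zeitouni, O. (2014). Localization for controlled random walks and martingales. *Electron. Commun. Probab.* **19**. arXiv:1309.4512.

Hoffmann, M. (1999). $L_p$ estimation of the diffusion coefficient. *Bernoulli* **5**, 447–481.

Jacod, J. (2000). Non-parametric kernel estimation of the coefficient of a diffusion. *Scand. J. Statist.* **27**, 83–96.

Jacod, J. & Protter, P. (2012). *Discretization of Processes.* Springer.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd edition. Springer.

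Revuz, D. & Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd edition. Springer.

van Zanten, J.H. (2000). On the uniform convergence of the empirical density of an ergodic diffusion. *Stat. Inference Stoch. Process.* **3**, 251–262.
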